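\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Kpt}{K_{\mathrm{pt}}}

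\title[Bloch's theorem for complex tori]{Bloch's theorem for complex tori and nilpotence in analytic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloch proved that the Pontryagin product of $g+1$ zero-cycles of degree zero on an abelian variety of dimension $g$ vanishes.
We determine what becomes of this theorem in the Grothendieck group of an arbitrary complex torus $T$.
If $A\subset T$ is the largest abelian subvariety, the ring spanned by points has reduced quotient $\Z[T/A]$, and its nilradical has nilpotency index exactly $\dim A+1$.
In particular, Bloch's theorem characterizes algebraic tori.
We also find relations between points that do not come from curves.

The proof rests on two results about arbitrary compact complex manifolds: a description of the nilradical of the Grothendieck ring, and a principle for spreading out relations in families.
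These give two algebraicity criteria for compact K\"ahler manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The points of a projective variety are usually compared by rational equivalence, that is, by moving them along curves.
On an abelian variety the resulting group is very large, but the group law imposes a strong constraint on it.
Write $\star$ for the Pontryagin product of zero-cycles, given by $[x]\star[y]=[x+y]$.

\begin{thm}[\cite{Bl76}]\label{thm:bloch}
Let $A$ be a complex abelian variety of dimension $g$ and let $I\subset\CH_0(A)$ be the ideal of zero-cycles of degree zero.
Then $I^{\star(g+1)}=0$.
\end{thm}

A compact complex manifold may have very few subvarieties, and then its Chow groups carry little information.
Coherent sheaves are more plentiful, so it is natural to compare points using sheaves instead.

\begin{defn}
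The \emph{Grothendieck group} $K(X)$ of a compact complex manifold $X$ is generated by the classes of coherent analytic sheaves, with a relation $[E]=[E']+[E'']$ for every exact sequence $0\to E'\to E\to E''\to0$.
We write $[x]\in K(X)$ for the class of the skyscraper sheaf at $x\in X$, and $\Kpt(X)\subset K(X)$ for the subgroup generated by these classes.
\end{defn}

For projective $X$ the groups $\Kpt(X)$ and $\CH_0(X)$ agree up to torsion \cite[Example 15.3.6]{Fu98}.
For non-algebraic $X$ the usual tools are not available.
There is no moving lemma, a line bundle may have no meromorphic section, and a coherent sheaf may have no resolution by vector bundles, even on a torus \cite{Vo02}.
In this paper we answer the following question: for which complex tori does Theorem \ref{thm:bloch} hold in $\Kpt$, and what replaces it for the others?

\subsection{Main result}
Let $T$ be a complex torus.
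The Pontryagin product makes $\Kpt(T)$ a commutative ring with unit $[0]$ (Lemma \ref{lem:fourier}).
For a subtorus $H\subset T$ we denote by
\[
I_H\subset\Kpt(T)
\]
the subgroup generated by the classes $[x]-[0]$ with $x\in H$.
The powers $I_T^{\star k}$ form the \emph{Bloch filtration} of $\Kpt(T)$.

A sum of abelian subvarieties of $T$ is an abelian variety, so $T$ has a largest abelian subvariety.
It controls the answer to our question.

\begin{mainthm}[= Theorem \ref{thm:tori}]\label{main:tori}
Let $T$ be a complex torus, let $A\subset T$ be its largest abelian subvariety, and put $a=\dim A$.
\begin{enumerate}
\item The assignment $[x]\mapsto[x+A]$ defines a surjective ring homomorphism $\Kpt(T)\to\Z[T/A]$.
Its kernel $J$ is the nilradical of $\Kpt(T)$.
\item We have $J^{\star(a+1)}=0$, whereas $J^{\star a}$ contains an element of infinite order.
\end{enumerate}
In particular, $[x]-[0]$ is nilpotent if and only if $x\in A$, and the Bloch filtration terminates if and only if $T$ is an abelian variety.
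\end{mainthm}

Poincar\'e's reducibility theorem fails for complex tori, so $A$ need not be an isogeny factor of $T$.
This is the main difficulty.
There is in general no projection $T\to A$ with which to detect classes supported on $A$, and we will see that the different cosets of $A$ do interact in $K(T)$.

\begin{rmk}
The case $A=T$ of Theorem \ref{main:tori} is due to Bloch.
At the other extreme, coherent sheaves on very general tori were studied by Voisin \cite{Vo02}, Verbitsky \cite{Ve08} and Meinhardt \cite{Me12}, and we expect that for those tori the absence of relations between points is known to experts.
Sheridan and Smith proved a symplectic statement of the same kind \cite{SS21}.
Our contribution is the answer for every torus, with the exact exponent.

We should also be clear about its scope.
We do not know of a place where the question has been posed as a conjecture.
Moreover, Theorem \ref{main:tori} determines the reduced ring and the nilpotency index, but it does not give a complete list of relations in $\Kpt(T)$.
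\end{rmk}

\subsection{Nilpotent classes on compact complex manifolds}
For any compact complex manifold $X$, the derived tensor product makes $K(X)$ a commutative ring.
If $X$ is projective of dimension $n$, its nilradical is the ideal of classes of rank zero, and the $(n+1)$-st power of this ideal vanishes.
The first assertion is false for general $X$.
We show that the second one survives.

For a subvariety $Z\subset X$, let $R(Z)$ be the Grothendieck ring of the category of coherent sheaves on $Z$ modulo torsion sheaves.
Restriction gives a ring homomorphism $\rho_Z:K(X)\to R(Z)$.
When $Z$ is projective, $R(Z)=\Z$ and $\rho_Z$ is the rank.

\begin{mainthm}[= Theorem \ref{thm:nilradical}]\label{main:nilradical}
Let $X$ be a compact complex manifold of dimension $n$.
The nilradical $N$ of $K(X)$ is the intersection of the kernels of the maps $\rho_Z$, and $N^{n+1}=0$.
For a line bundle $L$, the class $[L]-1$ is nilpotent if and only if $L$ has a non-zero meromorphic section on every subvariety of $X$.
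\end{mainthm}

For K\"ahler manifolds our methods give the following criteria.

\begin{mainthm}[= Theorems \ref{thm:albanese} and \ref{thm:countable}]\label{main:kahler}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}
\item The class $[L]-1$ is nilpotent for every $L\in\Pic^0(X)$ if and only if $\Alb(X)$ is an abelian variety.
\item If $\Kpt(X)\otimes\Q$ is countable, for instance if $K(X)$ is finitely generated, then $H^0(X,\Omega^p_X)=0$ for all $p>0$ and $X$ is projective.
\end{enumerate}
\end{mainthm}

\subsection{Comparison with Chow groups}
One can also define $\CH_0(T)$ for a complex torus, as the group of zero-cycles modulo divisors of meromorphic functions on compact curves.
This group is easy to describe.
An irreducible curve generates an abelian variety, so it lies in a coset of $A$, and therefore
\begin{equation}\label{eq:chow}
\CH_0(T)=\bigoplus_{x+A\,\in\, T/A}\CH_0(x+A).
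\end{equation}
There is a natural surjection $\CH_0(T)\to\Kpt(T)$.
If it were an isomorphism up to torsion, as in the projective case, then Theorem \ref{main:tori} would follow from \eqref{eq:chow} and the algebraic theory.
This is far from being true.

\begin{mainthm}[= Theorem \ref{thm:kernel}]\label{main:kernel}
Suppose that $A\neq0$ and that $T/A$ contains a non-zero abelian subvariety.
Then the kernel of $\CH_0(T)\to K(T)$ has uncountable rank.
\end{mainthm}

\subsection{Idea of the proof of Theorem \ref{main:tori}}
Following Beauville's proof of Bloch's theorem \cite{Be83}, we begin with a Fourier transform.
It turns points of $T$ into flat line bundles $P_x$ on the dual torus $\hat T$, and Pontryagin products into tensor products.
We then have to decide when a product
\begin{equation}\label{eq:product}
([P_{x_1}]-1)\cdots([P_{x_k}]-1)\in K(\hat T)
\end{equation}
vanishes.

Vanishing comes from supports.
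If a line bundle $L$ has a meromorphic section on a subvariety $Z$, then multiplication by $[L]-1$ sends sheaves on $Z$ to classes with smaller support.
After enough steps the support is empty.

The quotient $\Z[T/A]$ comes from the Jordan--H\"older theorem.
Modulo torsion sheaves, every coherent sheaf has finite length and every line bundle is simple.
We show that $P_x$ and $P_y$ define the same simple object exactly when $x-y\in A$.
Categories of finite length were used in a similar spirit by Bondal and Van den Bergh for surfaces without curves \cite[Section 5]{BvdB03}; see \cite{MP14} for quotients by the dimension of support in algebraic geometry.

It remains to see that $J^{\star a}\neq0$.
Here we adapt the method of Mumford \cite{Mu68} and Bloch--Srinivas \cite{BS83}.
We prove that the coherent complexes on any compact complex manifold come in countably many families.
So if \eqref{eq:product} vanished for all $x_i\in A$, it would vanish in a family over an open set of parameters.
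For $k=a$ the Chern character of that family rules this out.

\begin{example}
Let $T_\lambda$ be the quotient of $\C^2$ by the lattice spanned by $(1,0)$, $(i,0)$, $(0,1)$ and $(\lambda,i)$.
The first coordinate axis gives an elliptic curve $E\subset T_\lambda$.
It has a complementary subtorus exactly when $\lambda\in\Q(i)$.
For any other $\lambda$, the torus is not algebraic and $A=E$.
Our results then say that
\[
I_E^{\star2}=0,\qquad I_E\star I_{T_\lambda}\neq0,\qquad I_E\star I_{T_\lambda}^{\star2}=0,\qquad I_{T_\lambda}^{\star k}\neq0\ \text{ for all }k
\]
(see Proposition \ref{prop:chain} for the two middle statements).
The third relation links points on different cosets of $E$, although no curve in $T_\lambda$ joins two such cosets.
\end{example}

\section{Background}

Compact complex manifolds are assumed to be connected, and all manifolds have countable topology.
A \emph{subvariety} is an irreducible reduced closed analytic subspace.

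\subsection{Grothendieck rings}
For a complex manifold $M$, let $D(M)$ be the derived category of $\OO_M$-modules with bounded coherent cohomology.
Its objects are perfect complexes, and its Grothendieck group $K(M)$ agrees with that of $\Coh(M)$.
The derived tensor product makes $K(M)$ a commutative ring, and derived pullbacks are ring homomorphisms.
Proper maps induce pushforwards by Grauert's theorem, and these satisfy the projection formula.

Let $X$ be compact of dimension $n$.
We denote by $F_kK(X)$ the subgroup generated by sheaves whose support has dimension at most $k$.
Thus
\[
0=F_{-1}K(X)\subset F_0K(X)=\Kpt(X)\subset\dots\subset F_nK(X)=K(X).
\]
By the Nullstellensatz and compactness, a coherent sheaf is annihilated by a product of powers of the ideals of the components of its support.
Hence it has a finite filtration whose quotients are coherent sheaves on these components.
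In particular, $F_kK(X)$ is generated by coherent sheaves on subvarieties of dimension at most $k$.

We will use the Chern character in Hodge cohomology of O'Brian, Toledo and Tong \cite{OTT81}.
For every complex manifold $M$ it consists of additive maps
\[
\ch_k:K(M)\to H^k(M,\Omega^k_M),
\]
compatible with restriction to open subsets, such that $\ch_k(L)=c_1(L)^k/k!$ for a line bundle $L$.
Up to a normalizing constant, $c_1(L)$ is represented by the logarithmic differentials of the transition functions of $L$.

\subsection{Complex tori}
We refer to \cite[Chapter 2]{BL04} for the following facts.
Let $\hat T=\Pic^0(T)$ be the dual of a complex torus $T$ and let $\mc P$ be the Poincar\'e bundle on $T\times\hat T$.
Writing $P_x=\mc P|_{\{x\}\times\hat T}$, the map $x\mapsto P_x$ is an isomorphism $T\to\Pic^0(\hat T)$.
The bundles $P_x$ are invariant under translation, and
\begin{equation}\label{eq:exterior}
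H^*(\hat T,\OO)=\textstyle\bigwedge^*\Lie T.
\end{equation}

For a subtorus $H\subset T$, the kernel $H^\perp$ of $\hat T\to\hat H$ is a subtorus, dual to $T/H$.
The following conditions are equivalent: $x\in H$; the bundle $P_x$ is trivial on $H^\perp$; the bundle $P_x$ is pulled back from $\Pic^0(\hat H)$.
A torus is algebraic if and only if its dual is.
So if $A\subset T$ is the largest abelian subvariety, then $A^\perp\subset\hat T$ is the smallest subtorus with algebraic quotient.

We say that a subvariety $W$ of a torus $U$ \emph{generates} $U$ if it is not contained in a translate of a proper subtorus.
Equivalently, the map
\begin{equation}\label{eq:sum}
W^{2m}\to U,\qquad (w_1,\dots,w_{2m})\mapsto w_1-w_2+\dots+w_{2m-1}-w_{2m}
\end{equation}
is surjective for large $m$.
We will need the following theorem of Ueno.

\begin{thm}[{\cite[Theorem 10.9]{Ue75}}]\label{thm:ueno}
Let $W$ be a subvariety of a complex torus.
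There is a subtorus $S$ such that $W+S=W$ and $W/S$ is projective.
\end{thm}

\subsection{Fourier transforms}
The integral transform with kernel $\mc P$ is an equivalence $D(T)\to D(\hat T)$.
This is due to Mukai for abelian varieties \cite{Muk81}; for complex tori see \cite[Theorem 2.1]{BBP07} and \cite{Liu}.
We write
\[
\Phi:K(T)\xrightarrow{\sim}K(\hat T)
\]
for the induced isomorphism of groups.
It satisfies $\Phi[x]=[P_x]$.

\begin{lem}\label{lem:fourier}
The formula $[x]\star[y]=[x+y]$ defines a ring structure on $\Kpt(T)$.
The map $\Phi$ identifies this ring with the subring of $K(\hat T)$ generated by $\Pic^0(\hat T)$.
\end{lem}
\begin{proof}
Since $P_x\otimes P_y\cong P_{x+y}$, the composite $\Z[T]\to K(T)\to K(\hat T)$ is a ring homomorphism.
As $\Phi$ is injective, the kernel of $\Z[T]\to K(T)$ is an ideal, and the claim follows.
\end{proof}

\section{Nilpotence in the Grothendieck ring}

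\subsection{Sheaves modulo torsion}
Let $Z$ be a subvariety of a compact complex manifold $X$.
We call a coherent sheaf on $Z$ \emph{torsion} if its support is a proper subset of $Z$.
Let $\mc A_Z$ be the Serre quotient of $\Coh(Z)$ by the torsion sheaves, and put $R(Z)=K_0(\mc A_Z)$.
This group is the quotient of $K_0(\Coh(Z))$ by the classes of torsion sheaves.

The generic rank is additive on $\mc A_Z$ and positive on non-zero objects, so every object has finite length.
By the Jordan--H\"older theorem, $R(Z)$ is the free abelian group on the isomorphism classes of simple objects.
Every coherent sheaf is locally free outside a proper analytic subset.
Therefore the tensor product descends to a bi-exact functor on $\mc A_Z$, and $R(Z)$ is a commutative ring.

\begin{lem}\label{lem:linebundles}
Line bundles on $Z$ are simple objects of $\mc A_Z$.
Two line bundles $L,L'$ have the same class in $R(Z)$ if and only if $L'\otimes L^{-1}$ has a non-zero meromorphic section.
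\end{lem}
\begin{proof}
An object of rank one is simple.
So $[L]=[L']$ if and only if there is a non-zero morphism $L\to L'$ in $\mc A_Z$.
Since $L'$ is torsion-free, such a morphism is represented by a non-zero map $\mc I\cdot L\to L'$ for a non-zero coherent ideal $\mc I$, and this defines a meromorphic section of $L'\otimes L^{-1}$.
Conversely, a meromorphic section defines such a map, with $\mc I$ its ideal of denominators.
\end{proof}

\begin{lem}\label{lem:reduced}
The ring $R(Z)$ is reduced.
\end{lem}
\begin{proof}
The abelian tensor category $\mc A_Z$ is rigid, because $\mc Hom(E,\OO_Z)\otimes F\to\mc Hom(E,F)$ is an isomorphism wherever $E$ is locally free.
The endomorphism ring of its unit is the field $k$ of meromorphic functions on $Z$.
For a smooth point $z\in Z$, the functor $E\mapsto E_z\otimes\operatorname{Frac}(\OO_{Z,z})$ is an exact $k$-linear tensor functor on $\mc A_Z$.
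Hence $\mc A_Z$ is a Tannakian category over $k$.

Let $\mc B\subset\mc A_Z$ be the Tannakian subcategory generated by finitely many objects.
It is closed under subquotients, so $K_0(\mc B)$ is a subring of $R(Z)$, and it suffices to show that this subring is reduced.
By \cite[6.20]{De90}, $\mc B$ has a fiber functor over a finite extension $k'$ of $k$.
By \cite[Proposition 3.11]{DM82}, the category $\mc B'$ of $k'$-modules in $\mc B$ is then the category of representations of an affine algebraic group $G$ over $k'$.

Extension of scalars gives a ring homomorphism $K_0(\mc B)\to K_0(\mc B')$.
It is injective, since its composite with the forgetful map is multiplication by $[k':k]$.
In characteristic zero the characters of distinct simple representations are linearly independent, so $K_0(\mc B')$ embeds in the coordinate ring of $G$.
The latter is reduced by Cartier's theorem.
\end{proof}

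For a complex $E$ on $Z$ with bounded coherent cohomology, put
\[
\chi(E)=\sum_j(-1)^j[\mc H^j(E)]\in R(Z).
\]
Let $E$ be perfect and let $F$ have bounded coherent cohomology.
The K\"unneth map
\[
\bigoplus_{i+j=l}\mc H^i(E)\otimes\mc H^j(F)\to\mc H^l(E\otimes^LF)
\]
is an isomorphism wherever the sheaves $\mc H^i(E)$ are locally free, so it is an isomorphism in $\mc A_Z$.
Thus
\begin{equation}\label{eq:kunneth}
\chi(E\otimes^LF)=\chi(E)\,\chi(F).
\end{equation}
If $i:Z\to X$ is the inclusion, we obtain a ring homomorphism
\[
\rho_Z:K(X)\to R(Z),\qquad \rho_Z[E]=\chi(Li^*E).
\]

\subsection{The nilradical}

\begin{thm}\label{thm:nilradical}
Let $X$ be a compact complex manifold of dimension $n$ and let $N$ be the nilradical of $K(X)$.
\begin{enumerate}
\item $N=\bigcap_Z\ker\rho_Z$, where $Z$ runs over the subvarieties of $X$.
\item $N\cdot F_kK(X)\subset F_{k-1}K(X)$ for all $k\geq 0$. In particular, $N^n\subset\Kpt(X)$ and $N^{n+1}=0$.
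\item For a line bundle $L$, we have $[L]-1\in N$ if and only if $L$ has a non-zero meromorphic section on every subvariety of $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $N'=\bigcap_Z\ker\rho_Z$.
By Lemma \ref{lem:reduced} we have $N\subset N'$.

Let $E\in D(X)$ represent a class in $N'$.
Let $F$ be a coherent sheaf on a subvariety $i:Z\to X$ of dimension at most $k$.
By the projection formula,
\[
[E]\cdot[i_*F]=i_*[Li^*E\otimes^LF].
\]
By \eqref{eq:kunneth}, the class $[Li^*E\otimes^LF]\in K_0(\Coh(Z))$ maps to $\rho_Z[E]\cdot[F]=0$ in $R(Z)$.
It is therefore a combination of torsion sheaves on $Z$, whose supports have dimension at most $k-1$.
This shows that $N'\cdot F_kK(X)\subset F_{k-1}K(X)$.
Hence $(N')^{n+1}=0$, so $N'=N$, and we have proved (1) and (2).
Part (3) follows from (1) and Lemma \ref{lem:linebundles}.
\end{proof}

\subsection{Flat line bundles}
We now determine which flat line bundles have meromorphic sections.
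In the next two statements, $U$ is a complex torus and $S\subset U$ is the smallest subtorus such that $U/S$ is an abelian variety.

\begin{lem}\label{lem:invariant}
Let $W\subset U$ be a subvariety that generates $U$.
Then $W$ is invariant under translation by $S$, and so is every subvariety $D\subset W$ of codimension one.
\end{lem}
\begin{proof}
By Theorem \ref{thm:ueno}, $W$ is invariant under a subtorus $S'$ such that $W/S'$ is projective.
Since $W/S'$ generates $U/S'$, the map \eqref{eq:sum} shows that $U/S'$ is the image of a projective variety.
It is thus a Moishezon torus, hence an abelian variety.
So $S\subset S'$, and $W$ is $S$-invariant.

After a translation we may assume that $0\in D$.
Let $U'$ be the smallest subtorus containing $D$.
If $U'=U$, then the first paragraph applies to $D$ and we are done.
Suppose that $U'\neq U$ and that $D$ is not $S$-invariant.
Then $D+S$ is a subvariety of $W$ strictly containing $D$, so $D+S=W$.
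The image of $W$ in $U/U'$ is therefore the image of $S$, which is a subtorus.
As $W$ generates $U$, the map $S\to U/U'$ is surjective.

The map $W\to U/U'$ is $S$-equivariant and $S$ acts transitively on its target.
So all its fibers have dimension $\dim W-\dim U/U'$.
One of them contains $D$, whence $\dim U/U'=1$.
Then $U/U'$ is an elliptic curve, and $S\subset U'$ by the definition of $S$.
This contradicts the surjectivity of $S\to U/U'$.
\end{proof}

\begin{cor}\label{cor:sections}
Let $W\subset U$ be a subvariety that generates $U$, and let $M\in\Pic^0(U)$.
Then $M|_W$ has a non-zero meromorphic section if and only if $M$ lies in the largest abelian subvariety of $\Pic^0(U)$.
\end{cor}
\begin{proof}
The largest abelian subvariety of $\Pic^0(U)$ consists of the bundles that are trivial on $S$, or equivalently that are pulled back from $U/S$.
A line bundle on the projective variety $U/S$ has a non-zero meromorphic section on the image of $W$, and this gives one implication.

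Conversely, let $\sigma$ be a non-zero meromorphic section of $M|_W$.
Let $W'\subset W$ be the union of the singular locus and of the image of the divisor of $\sigma$ on the normalization of $W$.
By Lemma \ref{lem:invariant}, $W'$ is $S$-invariant, so $W\setminus W'$ contains a coset of $S$.
On this coset $\sigma$ is holomorphic and nowhere zero.
Since $M$ is invariant under translation, $M|_S$ is trivial.
\end{proof}

\begin{thm}\label{thm:albanese}
Let $X$ be a compact K\"ahler manifold, let $B$ be the largest abelian subvariety of $\Pic^0(X)$, and let $L\in\Pic^0(X)$.
If $L\in B$, then $[L]-1$ is nilpotent.
If $[L]-1$ is nilpotent, then $L^{\otimes e}\in B$ for some $e\geq1$.
In particular, $[L]-1$ is nilpotent for every $L\in\Pic^0(X)$ if and only if $\Alb(X)$ is an abelian variety.
\end{thm}
\begin{proof}
Let $\alpha:X\to U=\Alb(X)$ be the Albanese map.
Its image $W$ generates $U$, and $\alpha^*:\Pic^0(U)\to\Pic^0(X)$ is an isomorphism.
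Write $L=\alpha^*M$.
If $L\in B$, then $[L]-1$ is pulled back from an abelian variety, where it is nilpotent by Theorem \ref{thm:nilradical}(3).

Suppose now that $[L]-1$ is nilpotent.
Choose a subvariety $Z\subset X$ of minimal dimension with $\alpha(Z)=W$.
By Theorem \ref{thm:nilradical}(3), $L|_Z$ has a non-zero meromorphic section $\sigma$.
It is holomorphic and nowhere zero outside a proper analytic subset $Z'\subset Z$, and $\alpha(Z')\neq W$ by minimality.
For $w\in W\setminus\alpha(Z')$, the section $\sigma$ maps the compact fiber $Z\cap\alpha^{-1}(w)$ holomorphically to $M_w\setminus\{0\}$.
So it takes finitely many values there.

Let $\Gamma\subset\P(M\oplus\OO)|_W$ be the image of the closure of the graph of $\sigma$.
It is a subvariety by Remmert's theorem, and we have just seen that $\Gamma\to W$ is generically finite, say of degree $e$.
The pullback of $M$ to $\Gamma$ has a tautological non-zero meromorphic section.
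Its norm is a non-zero meromorphic section of $M^{\otimes e}|_W$.
By Corollary \ref{cor:sections}, $L^{\otimes e}\in B$.

Finally, if $[L]-1$ is nilpotent for every $L$, then all points of the torus $\Pic^0(X)/B$ are torsion.
Hence $\Pic^0(X)=B$, and its dual $\Alb(X)$ is algebraic.
\end{proof}

\section{Relations in families}

The homomorphisms $\rho_Z$ vanish on nilpotent classes, so we need a different way to detect those.
Throughout this section, $X$ is a compact complex manifold.

\subsection{Countably many families}

\begin{defn}
A \emph{family} over a complex manifold $S$ is an object $\mc E\in D(X\times S)$.
For a holomorphic map $S'\to S$ we write $\mc E_{S'}$ for its derived pullback to $X\times S'$.
The objects $\mc E_s\in D(X)$, for $s\in S$, are the \emph{members} of the family.
A collection of objects of $D(X)$ is \emph{countably parametrized} if there are countably many families such that each object in the collection is isomorphic to a member of one of them.
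\end{defn}

We will use two elementary facts.
First, a complex space with countable topology is a countable union of locally closed submanifolds isomorphic to balls, where a point counts as a ball.
Second, direct images commute with derived restriction to a locally closed submanifold of $S$ in the flat, proper situations below.
This follows from the projection formula, as the structure sheaf of a submanifold is a perfect complex.

\begin{lem}\label{lem:morphisms}
Let $\mc E,\mc F$ be families over $S$.
There are countably many holomorphic maps of manifolds $S'\to S$, each with a morphism $\varphi:\mc E_{S'}\to\mc F_{S'}$, such that every morphism $\mc E_s\to\mc F_s$ equals $\varphi_{s'}$ for some $S'$ and some $s'\in S'$ over $s$.
\end{lem}
\begin{proof}
Let $p:X\times S\to S$ be the projection.
The complex $\mc K=Rp_*R\mc Hom(\mc E,\mc F)$ is locally a finite complex of free modules of finite rank.
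We can cover $S$ by countably many locally closed balls $S_1$ on which the differentials of such a complex have constant rank.
On $S_1$, the cohomology sheaves of $\mc K_{S_1}$ are free and commute with restriction to points.
Since $S_1$ is Stein,
\[
\Hom(\mc E_{S_1},\mc F_{S_1})=\Gamma(S_1,\mc H^0(\mc K_{S_1})).
\]
Hence there are morphisms $\varphi_1,\dots,\varphi_r$ that restrict to a basis of $\Hom(\mc E_s,\mc F_s)$ for every $s\in S_1$.
We take $S'=S_1\times\C^r$ and $\varphi=\sum t_j\varphi_j$.
\end{proof}

\begin{cor}\label{cor:cones}
The triangulated subcategory generated by a countably parametrized collection is countably parametrized.
\end{cor}
\begin{proof}
Given two families, pull them back to the product of their bases, apply Lemma \ref{lem:morphisms}, and take the cones of the morphisms $\varphi$.
This shows that a countably parametrized collection remains so when we add all shifts and all cones of morphisms between its objects.
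Repeating this countably many times gives the triangulated subcategory.
\end{proof}

On a projective variety, Quot schemes show that all sheaves are countably parametrized.
In our setting a sheaf need not be a quotient of any standard sheaf.
We will instead encode sheaves by auxiliary manifolds.

\begin{lem}\label{lem:kuranishi}
There are countably many complex spaces $\mc Y_j$ with countable topology such that every compact complex manifold is isomorphic to a closed subspace of some $\mc Y_j$.
\end{lem}
\begin{proof}
There are countably many compact smooth manifolds up to diffeomorphism.
On each of them, the integrable complex structures form a separable metrizable space in the $C^\infty$ topology.
By Kuranishi's theorem, every complex structure sufficiently close to a given one is isomorphic to a fiber of the Kuranishi family of the latter (\cite{Ku65}; see also \cite[Chapter 4, Theorem 3.1]{MK71}).
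Countably many such neighborhoods cover the space of complex structures.
We let $\mc Y_j$ be the total spaces of the corresponding families.
\end{proof}

\begin{prop}\label{prop:countable}
The objects of $D(X)$ are countably parametrized.
\end{prop}
\begin{proof}
Let $\mc S$ be the collection of objects $Rq_*\OO_G$, where $P$ is a compact complex manifold, $G\subset P\times X$ is a closed complex subspace, and $q:G\to X$ is the projection.

We first check that $\mc S$ is countably parametrized.
By Lemma \ref{lem:kuranishi}, each $G$ defines a point in the Douady space of compact subspaces of some $\mc Y_j\times X$ \cite{Do66}.
By a theorem of Fujiki, the Douady space of a complex space with countable topology has countable topology \cite{Fuj79}.
We cover these Douady spaces by countably many balls $S$.
Over each ball, the universal subspace $\mc G\subset\mc Y_j\times X\times S$ is flat and proper.
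The derived direct image of $\OO_{\mc G}$ on $X\times S$ is therefore a family whose members are the objects $Rq_*\OO_{\mc G_s}$.

By Corollary \ref{cor:cones}, it remains to show that the triangulated subcategory $\mc T$ generated by $\mc S$ is all of $D(X)$.
Let $\mu:Y\to X$ be a holomorphic map from a compact complex manifold and let $V$ be a vector bundle on $Y$.
Using the graph of $\mu$, we see that $R\mu_*\OO_Y\in\mc S$.
Let $P$ be the projective completion of the total space of $V^\vee$, and let $G\subset P$ be the first infinitesimal neighborhood of the zero section.
The direct image of $\OO_G$ on $Y$ is $\OO_Y\oplus V$.
Embedding $G$ in $P\times X$ as the graph of $G\to Y\to X$, we get
\[
R\mu_*\OO_Y\oplus R\mu_*V\in\mc S.
\]
Taking the cone of the inclusion of the first summand shows that $R\mu_*V\in\mc T$.

We now prove that every object lies in $\mc T$, by induction on the dimension of its support.
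It suffices to treat a coherent sheaf $E$ on a subvariety $Z$.
By Rossi's theorem \cite{Ro68} and resolution of singularities, there is a proper modification $\mu:Y\to Z$ such that $Y$ is smooth and $V=\mu^*E/\text{torsion}$ is locally free.
The natural map $E\to R\mu_*V$ is an isomorphism outside a proper analytic subset of $Z$.
Its cone lies in $\mc T$ by induction, and hence so does $E$.
\end{proof}

\subsection{Spreading out relations}
We will use a standard reformulation of the relations in a Grothendieck group, due to Landsburg (see \cite[Lemma 2.4]{Th97}).

\begin{lem}\label{lem:landsburg}
If $E\in D(X)$ has class zero, then there are morphisms $f:U\to V\oplus E$ and $f':U\to V$ in $D(X)$ with isomorphic cones.
\end{lem}
\begin{proof}
Write the generator $E$ as a signed sum of defining relations, and take the direct sum of the triangles occurring with each sign.
We obtain two triangles $U_i\to V_i\to W_i$, for $i=1,2$, and an isomorphism
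\[
V_1\oplus U_2\oplus W_2\oplus E\cong U_1\oplus W_1\oplus V_2.
\]
Put $U=U_1\oplus U_2$ and $V=V_1\oplus U_2\oplus W_2$.
Both $V$ and $U_1\oplus W_1\oplus V_2$ receive a map from $U$ with cone $W_1\oplus W_2$.
\end{proof}

\begin{thm}\label{thm:spreading}
Let $\mc E^1,\mc E^2,\dots$ be countably many families over a non-empty manifold $S$.
Suppose that for every $s\in S$ there is an index $j$ with $[\mc E^j_s]=0$ in $K(X)$.
Then there are an index $j$ and a non-empty open subset $S_0\subset S$ such that $[\mc E^j_{S_0}]=0$ in $K(X\times S_0)$.
\end{thm}
\begin{proof}
Consider the tuples $(s,j,U,V,f,f',h)$ in which
\[
f:U\to V\oplus\mc E^j_s,\qquad f':U\to V,\qquad h:\Cone(f)\to\Cone(f')
\]
are morphisms in $D(X)$.
Apply Proposition \ref{prop:countable} to $U$ and $V$, and then Lemma \ref{lem:morphisms} to $f$, $f'$ and $h$ in turn.
We obtain countably many holomorphic maps $S'\to S$, each with an index $j$, families $\mc U,\mc V$ over $S'$, and morphisms
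\[
f:\mc U\to\mc V\oplus\mc E^j_{S'},\qquad f':\mc U\to\mc V,\qquad h:\Cone(f)\to\Cone(f'),
\]
such that every tuple occurs, up to isomorphism, at a point of some $S'$.

Remove from each $S'$ the projection of the support of $\Cone(h)$, which is closed because $X$ is compact.
By Nakayama's lemma, the remaining points are exactly those at which $h_{s'}$ is an isomorphism.
Over the remaining open set $h$ is an isomorphism, so $[\mc E^j_{S'}]=0$ in $K(X\times S')$.

By Lemma \ref{lem:landsburg} and the hypothesis, the images of these countably many manifolds still cover $S$.
By Sard's theorem, one of the maps $S'\to S$ is a submersion at some point.
It then has a holomorphic section over a non-empty open set $S_0\subset S$, and we pull back the relation along this section.
\end{proof}

\subsection{Non-vanishing}
For $s\in S_0$, restriction to $X\times\{s\}$ and projection onto a direct summand of $\Omega^k_{X\times S_0}$ give maps
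\[
\pi_s^p:H^k(X\times S_0,\Omega^k)\to H^k(X,\Omega_X^{k-p})\otimes\textstyle\bigwedge^pT_s^*S_0.
\]
They are compatible with cup products.
Recall that for a compact K\"ahler manifold we have $\Lie\Pic^0(X)=H^1(X,\OO_X)$.

\begin{prop}\label{prop:mumford}
Let $X$ be a compact K\"ahler manifold and let $H_1,\dots,H_k\subset\Pic^0(X)$ be subtori.
Suppose that there are vectors $v_i\in\Lie H_i$ with $v_1\cup\dots\cup v_k\neq0$ in $H^k(X,\OO_X)$.
Then there are line bundles $L_i\in H_i$ such that $\prod_i([L_i]-1)$ has infinite order in $K(X)$.
\end{prop}
\begin{proof}
Let $S=H_1\times\dots\times H_k$ and let $\mc L_i$ be the pullback to $X\times S$ of a Poincar\'e bundle along the $i$-th projection.
The members of the family
\[
\mc E=\bigotimes_{i=1}^k(\mc L_i\oplus\OO[1])
\]
represent the products in the statement.
Suppose that they all have finite order.
Applying Theorem \ref{thm:spreading} to the families $\mc E^{\oplus m}$, for $m\geq1$, we find a non-empty open set $S_0$ over which $\prod_i([\mc L_i]-1)$ has finite order.
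Taking $\ch_k$ gives
\begin{equation}\label{eq:chern}
c_1(\mc L_1)\cup\dots\cup c_1(\mc L_k)=0\quad\text{in }H^k(X\times S_0,\Omega^k).
\end{equation}

Let $s\in S_0$.
The class $\pi^1_sc_1(\mc L_i)\in\Hom(T_sS,H^1(X,\OO_X))$ is obtained by differentiating the logarithms of the transition functions of $\mc L_i$ along $S$.
Up to a non-zero constant it is therefore the Kodaira--Spencer map of $\mc L_i$, namely the composite
\[
T_sS=\bigoplus_j\Lie H_j\to\Lie H_i\subset H^1(X,\OO_X).
\]
Apply $\pi_s^k$ to \eqref{eq:chern} and evaluate on $(v_1,\dots,v_k)$, with $v_i$ placed in the $i$-th summand.
We get $v_1\cup\dots\cup v_k=0$, a contradiction.
\end{proof}

The same argument, applied to the diagonal, extends the theorem of Mumford and Roitman on holomorphic forms to the Grothendieck group of a K\"ahler manifold.

\begin{thm}\label{thm:countable}
Let $X$ be a compact K\"ahler manifold such that $\Kpt(X)\otimes\Q$ is countable.
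Then $H^0(X,\Omega_X^p)=0$ for all $p>0$, and $X$ is projective.
\end{thm}
\begin{proof}
Let $n=\dim X$ and let $\Delta\subset X\times X$ be the diagonal.
There are countably many points $x_j$ such that the class of any point differs from some $[x_j]$ by torsion.
Apply Theorem \ref{thm:spreading} to the families $(\OO_\Delta\oplus\OO_{\{x_j\}\times X}[1])^{\oplus m}$ over $S=X$.
We obtain an index $j$ and a non-empty open set $S_0\subset X$ such that
\[
\ch_n(\OO_\Delta)=\ch_n(\OO_{\{x_j\}\times X})\quad\text{in }H^n(X\times S_0,\Omega^n).
\]
By the Grothendieck--Riemann--Roch theorem in Hodge cohomology \cite{OTT85}, the two sides are the restrictions of the fundamental classes of $\Delta$ and of $\{x_j\}\times X$.

Let $s\in S_0$ and $p>0$.
By Serre duality, the target of $\pi^p_s$ is $\Hom(H^0(X,\Omega^p_X),\bigwedge^pT_s^*X)$.
The class of $\Delta$ acts as the identity on cohomology, so $\pi_s^p$ sends it, up to sign, to the evaluation map at $s$.
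The class of $\{x_j\}\times X$ is pulled back from the first factor, so $\pi^p_s$ sends it to zero.
Thus every holomorphic $p$-form vanishes on $S_0$, hence on $X$.
In particular $H^{2,0}(X)=0$, and $X$ is projective by Kodaira's theorem.
\end{proof}

\section{The ring of points of a complex torus}

\subsection{Chains of subtori}
The following statement contains both the upper and the lower bound in Theorem \ref{main:tori}.
It also produces the relations of Theorem \ref{main:kernel}.

\begin{prop}\label{prop:chain}
Let $0=A_0\subset A_1\subset\dots\subset A_k$ be subtori of a complex torus $T$ such that each $A_i/A_{i-1}$ is an abelian variety, of dimension $a_i$.
Put
\[
Q=I_{A_1}^{\star a_1}\star\dots\star I_{A_k}^{\star a_k}\subset\Kpt(T).
\]
Then $Q\star I_{A_k}=0$, and $Q$ contains an element of infinite order.
\end{prop}
\begin{proof}
We use Lemma \ref{lem:fourier} to work in $K(\hat T)$.
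Let $G_i\subset K(\hat T)$ be the subgroup generated by the classes $[\OO_C]$, where $C$ runs over the cosets of $A_i^\perp$.
In particular, $G_0$ is generated by $1$.
We claim that
\begin{equation}\label{eq:step}
\Phi(I_{A_i})^{a_i}\cdot G_{i-1}\subset G_i.
\end{equation}

Let $\iota:C\to\hat T$ be a coset of $A_{i-1}^\perp$.
After choosing an origin in $C$, we have a quotient map
\[
q:C\to B=A_{i-1}^\perp/A_i^\perp.
\]
The torus $B$ is dual to $A_i/A_{i-1}$, so it is an abelian variety of dimension $a_i$.
For $x\in A_i$, the bundle $P_x$ is trivial on $A_i^\perp$, so $P_x|_C\cong q^*M_x$ for some $M_x\in\Pic^0(B)$.
For $x_1,\dots,x_{a_i}\in A_i$ the projection formula gives
\[
[\OO_C]\cdot\prod_j([P_{x_j}]-1)=\iota_*q^*\prod_j([M_{x_j}]-1).
\]
Since $B$ is projective, parts (2) and (3) of Theorem \ref{thm:nilradical} show that the product on the right is a combination of points of $B$.
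The map $q$ is flat and its fibers are cosets of $A_i^\perp$.
This proves \eqref{eq:step}.

By induction, $\Phi(Q)\subset G_k$.
For $x\in A_k$, the bundle $P_x$ is trivial on every coset of $A_k^\perp$, so $[P_x]-1$ annihilates $G_k$.
Hence $Q\star I_{A_k}=0$.

For the last assertion, choose a basis of $\Lie A_k$ with $a_i$ vectors taken from $\Lie A_i$ for each $i$.
By \eqref{eq:exterior}, the cup product of these vectors is non-zero.
We conclude by applying Proposition \ref{prop:mumford} to $X=\hat T$ and to the list of subtori in which $A_i$ appears $a_i$ times.
\end{proof}

\subsection{The nilradical of the ring of points}

\begin{thm}\label{thm:tori}
Let $T$ be a complex torus, let $A\subset T$ be its largest abelian subvariety, and put $a=\dim A$.
The assignment $[x]\mapsto[x+A]$ defines a surjective ring homomorphism $\Kpt(T)\to\Z[T/A]$, whose kernel $J$ is the nilradical.
We have $J^{\star(a+1)}=0$, and $J^{\star a}$ contains an element of infinite order.
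The class $[x]-[0]$ is nilpotent if and only if $x\in A$, and the Bloch filtration terminates if and only if $T=A$.
\end{thm}
\begin{proof}
Consider the ring homomorphism
\[
\rho_{\hat T}\circ\Phi:\Kpt(T)\to R(\hat T).
\]
It sends $[x]$ to the class of the simple object $P_x$.
By Lemma \ref{lem:linebundles} and Corollary \ref{cor:sections}, applied with $W=U=\hat T$, the objects $P_x$ and $P_y$ have the same class if and only if $x-y\in A$.
Since $R(\hat T)$ is free on the simple objects, the image of our homomorphism is the group ring $\Z[T/A]$, and $[x]$ maps to $[x+A]$.

The kernel of $\Z[T]\to\Z[T/A]$ is the ideal generated by the elements $[x]-[0]$ with $x\in A$.
Therefore
\[
J=I_A\star\Kpt(T).
\]
Proposition \ref{prop:chain}, applied to the chain $0\subset A$, shows that $J^{\star(a+1)}=0$ and that $J^{\star a}$ contains an element of infinite order.
(If $a=0$, this element is the unit.)
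The quotient $\Kpt(T)/J$ is a subring of $R(\hat T)$, so it is reduced by Lemma \ref{lem:reduced}.
Thus $J$ is the nilradical.

Finally, $[x]-[0]$ lies in $J$ exactly when $x\in A$.
If $T=A$ then $I_T\subset J$ is nilpotent, and if $T\neq A$ then $I_T$ contains an element that is not nilpotent.
\end{proof}

\subsection{Relations that do not come from curves}
Let $C\subset T$ be an irreducible curve.
A principal divisor on the normalization of $C$ has class zero in the Grothendieck group of the normalization, hence in $K(T)$.
This defines the map $\CH_0(T)\to K(T)$.
The torus generated by $C$ is a quotient of the Jacobian of the normalization, so $C$ lies in a coset of $A$.
This gives the decomposition \eqref{eq:chow}.

\begin{thm}\label{thm:kernel}
Let $T$ be a complex torus with largest abelian subvariety $A\neq0$.
Suppose that $T/A$ contains a non-zero abelian subvariety.
Then the kernel of $\CH_0(T)\to K(T)$ has uncountable rank.
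\end{thm}
\begin{proof}
Let $a=\dim A$ and let $A'\supset A$ be a subtorus such that $A'/A$ is an abelian variety of dimension $b\geq1$.
By Proposition \ref{prop:chain} there is a zero-cycle
\[
z=([y_1]-[0])\star\dots\star([y_a]-[0]),\qquad y_i\in A,
\]
of infinite order in $K(T)$.
It has infinite order in $\CH_0(A)$ as well.
For $x\in A'$, consider the zero-cycle
\[
z_x=z\star([x]-[0])^{\star(b+1)}.
\]
By Proposition \ref{prop:chain}, applied to the chain $0\subset A\subset A'$, its class in $K(T)$ is zero.

Choose an uncountable subset $\Sigma\subset A'$ whose elements are linearly independent over $\Z$ modulo $A$.
For $x\in\Sigma$, the cycle $z_x$ is supported on the distinct cosets $jx+A$ with $0\leq j\leq b+1$.
Its component on $(b+1)x+A$ is a translate of $z$, which has infinite order in the Chow group of that coset.
No cycle $z_{x'}$ with $x'\in\Sigma\setminus\{x\}$ meets this coset.
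By \eqref{eq:chow}, the cycles $z_x$ for $x\in\Sigma$ are linearly independent in $\CH_0(T)$.
\end{proof}

\begin{rmk}
On a projective manifold of dimension $n$, the top Chern class $c_n:\Kpt(X)\to\CH_0(X)$ sends the class of a point to $\pm(n-1)!$ times that point.
Theorem \ref{thm:kernel} shows that no such homomorphism exists for compact K\"ahler manifolds in general, even for surfaces and even with rational coefficients.
\end{rmk}

\end{document}
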